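\documentclass[aps,physrev,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Minimum Kolmogorov Distance Fits Have a Limit Law Exactly When Haar's Condition Holds Almost Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum Kolmogorov distance estimator has a limit law when the best uniform approximation of a Brownian bridge from the tangent space of the model is almost surely unique. The general theory has had to assume this uniqueness or to accept a set-valued limit. We prove that uniqueness holds if and only if no nonzero function in the tangent space vanishes on a set of positive measure. The same condition is necessary and sufficient for every minimum-distance estimator to converge in distribution at the parametric rate. The result allows any number of parameters. It covers every atomless law on the line and, under conditions of Fisher information type, positive multivariate densities, with the distance defined by orthants or by half-spaces. The proof shows that, for every Vapnik--Chervonenkis class, the limit criterion is locally a maximum of finitely many affine functions. For orthants and half-spaces, the sets that supply these functions are in general position. Under the condition, the limit law has a density and parametric bootstrap intervals have asymptotically exact coverage.
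\end{abstract}
\maketitle

\section{Minimum-distance fits and their limit law}\label{sec:intro}
A minimum-distance fit compares a parametric model with the data on a fixed class of sets~\cite{Wolfowitz1957}. Let $P_n$ be the empirical distribution of $n$ independent observations in $\R^s$ from $P=P_{\theta_0}$, a member of a family $\{P_\theta:\theta\in\Theta\}$ with $\Theta\subset\R^d$. For a class $\cC$ of Borel sets and a function $m$ on $\cC$, write $\|m\|=\sup_{C\in\cC}|m(C)|$. Lower orthants give the Kolmogorov distance, and half-spaces give an affine invariant distance~\cite{Wolfowitz1954,BeranMillar1987}. We call a measurable sequence $\wh\theta_n$ a minimum-distance estimator when
\begin{equation}\label{eq:mde}
 \|P_n-P_{\wh\theta_n}\|\le\inf_{\theta\in\Theta}\|P_n-P_\theta\|+o_P(n^{-1/2}).
\end{equation}
These estimators are used for their robustness~\cite{DonohoLiu1988} and as the fitted parameter in goodness-of-fit tests~\cite{Pollard1980,Derumigny2025}. Confidence intervals for $\theta_0$ require their asymptotic distribution.

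Let $G$ be the $P$-Brownian bridge, and let $f(C)\in\R^d$ be the derivative of $P_\theta(C)$ at $\theta_0$. At $\theta=\theta_0+u/\sqrt n$, the distance multiplied by $\sqrt n$ converges in distribution to
\begin{equation}\label{eq:criterion}
 M(u)=\sup_{C\in\cC}|G(C)-u\cdot f(C)|.
\end{equation}
This reduction is due to Bolthausen~\cite{Bolthausen1977} and Pollard~\cite{Pollard1980}. It gives a limit law for $\sqrt n(\wh\theta_n-\theta_0)$ if $M$ has almost surely one minimizer. The function $M$ is convex, but the supremum norm is not strictly convex, so $M$ can be constant along a segment of minimizers.

For Hilbert norms the analogous minimizer is an orthogonal projection, and the theory is complete~\cite{Bolthausen1977,Millar1984}. For the Kolmogorov distance, Rao, Schuster, and Littell~\cite{RaoEtAl1975} obtained limit laws for a scalar shift, where the derivative has constant sign. For general models, Pollard~\cite[Section~7]{Pollard1980} described the limit through the set of minimizers. Ferger~\cite{Ferger2010} proved a portmanteau theorem for this set, which becomes weak convergence when the set is a single point. Recent limit theorems for other non-Hilbert distances state the same alternative~\cite{BerntonEtAl2019,GoldfeldEtAl2022}. None of these results decides which models have a single minimizer.

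Haar's theorem~\cite{Haar1917} gives a unique best uniform approximation to every continuous function exactly when each nonzero function in a $d$-dimensional approximating space has at most $d-1$ zeros. This condition is restrictive on the line. For $d\ge2$ it cannot hold on a domain of dimension two or more~\cite{Mairhuber1956}. Garkavi~\cite{Garkavi1964} studied uniqueness outside a set of first category, which does not control Gaussian probabilities. The uniqueness lemma of Kim and Pollard~\cite{KimPollard1990} concerns the maximum of a Gaussian process, and that of Cox~\cite{Cox2019} requires a criterion differentiable in the randomness. Neither applies to the minimum of a maximum. The closest probabilistic results concern Tukey's median, whose limit has the same form with $f$ linear on a sphere. Nolan~\cite{Nolan1999} treated the plane, and Minsker and Shen~\cite{MinskerShen2024} proved uniqueness for isotropic normal data in every dimension.

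A limit theorem for general models therefore needs a condition on $f$ that decides uniqueness for almost every path of $G$. To our knowledge, no such condition has been available. Finding it requires determining how many sets can attain the supremum in Eq.~\eqref{eq:criterion}, and whether their derivatives can be linearly dependent.

\section{Why the limit criterion has one minimizer}\label{sec:main}
\subsection{The model and the two distances}
We use the usual regularity conditions for a parametric family.
\begin{assumption}\label{ass:model}
The point $\theta_0$ is interior to $\Theta$. The family is differentiable in quadratic mean at $\theta_0$, with score $\ell$ and nonsingular information $I=P\ell\ell^\top$. For every $\varepsilon>0$, $\inf_{|\theta-\theta_0|\ge\varepsilon}\|P_\theta-P\|>0$.
\end{assumption}
Then $P\ell=0$ and $f(C)=P(\ell\one_C)$. The remaining conditions concern only the true law.
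\begin{assumption}\label{ass:law}
One of the following holds.

(i) The class $\cC$ consists of the orthants $C_t=\{x:x\le t\}$. Either $s=1$ and $P$ has no atoms, or $P$ has a density $p$ that is positive and locally Lipschitz on an open rectangle $\Omega=\Omega_1\times\dots\times\Omega_s$, vanishes elsewhere, and satisfies
\begin{equation}\label{eq:fisher-orthant}
 \int_\Omega\one\{x_j\in A\}\,(\partial_j\sqrt p)^2\,dx<\infty
 \qquad\text{for every $j$ and every compact $A\subset\Omega_j$}.
\end{equation}

(ii) The class $\cC$ consists of the half-spaces $C_t=\{x:t\cdot(x,1)\le0\}$, with $t$ a unit vector of $\R^{s+1}$ and $s\ge2$. The law $P$ has a positive, locally Lipschitz density $p$ on $\R^s$, and
\begin{equation}\label{eq:fisher-half}
 \int\bigl\{(1+|x|)^2p+(1+|x|)^4|\nabla\sqrt p|^2\bigr\}\,dx<\infty.
\end{equation}
\end{assumption}
The rectangle may be unbounded. In case (i), let $\cT=\Omega$, or $\cT=\R$ if $s=1$, and let $\mu=P$. In case (ii), let $\cT$ be the unit sphere without the two poles $\pm(0,\dots,0,1)$, and let $\mu$ be surface measure.

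\subsection{Finitely many sets determine the criterion}
Let $W$ be white noise with control measure $P$, so that $W(\psi)$ is centered Gaussian with variance $P\psi^2$. Write $W(C)=W(\one_C)$ and $G(C)=W(C)-P(C)W(1)$. Let $\cD$ be the closure of the sets in $\cC$ and their complements under $\rho(C,D)=P(C\triangle D)$. Complementation changes the signs of $G$ and $f$, so
\begin{equation}\label{eq:max}
 M(u)=\max_{D\in\cD}\{G(D)-u\cdot f(D)\}.
\end{equation}
Our first result needs neither assumption.
\begin{theorem}\label{thm:polyhedral}
Let $\cC$ be a Vapnik--Chervonenkis (VC) class, let $P$ be any probability measure, and let $\ell\in L^2(P)^d$ have mean zero. Almost surely, for every $r>0$, only finitely many sets attain the maximum in Eq.~\eqref{eq:max} for some $u$ with $|u|\le r$. Each of them is a strict local maximizer of $W$ on $\cD$. In particular, $M$ is piecewise affine with finitely many pieces on every ball.
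\end{theorem}
Theorem~\ref{thm:polyhedral}, proved in Sec.~\ref{sec:peaks} of the Supplemental Material, turns the minimization of $M$ into a finite linear program. The drift $u\cdot f$ selects among the local maxima of the noise without moving them. For Brownian motion, this behavior is known from the concave majorant~\cite{Groeneboom1983} and from the discreteness of the points of contact with a Lipschitz minorant~\cite{AbramsonEvans2014,Leuridan2026}. Our proof uses no Markov property. It rests on the fact that $C\mapsto\rho(C,D)$ is, up to a constant, a Cameron--Martin shift of $W$.

\subsection{The condition for a limit law}
A linear program can have a segment of solutions only if few of its active constraints are already linearly dependent. The condition that prevents this is Haar's condition with finite sets of zeros replaced by null sets:
\begin{equation}\label{eq:haar}
 \mu\{t\in\cT:v\cdot f(C_t)=0\}=0\qquad\text{for every }v\in\R^d\setminus\{0\}.
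\end{equation}
The next theorem shows that this condition is exact.
\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:model} and~\ref{ass:law}, the following are equivalent.

(a) Equation~\eqref{eq:haar} holds.

(b) Almost surely, $M$ has exactly one minimizer $\wh u$.

(c) For every minimum-distance estimator, $\sqrt n(\wh\theta_n-\theta_0)$ converges in distribution.

When they hold, the limit in (c) is $\wh u$, and almost surely there is $c>0$ such that $M(u)\ge M(\wh u)+c|u-\wh u|$ for all $u\in\R^d$.
\end{theorem}
The last assertion is strong uniqueness in the sense of approximation theory~\cite{KrooPinkus2010}. The main step is Proposition~\ref{prop:locations}, which shows that the joint locations of local extrema of $t\mapsto W(C_t)$ have the same null sets as the product of copies of $\mu$. For processes with stationary increments, averaging over translations gives regularity of the location of one maximum~\cite{SamorodnitskyShen2013,CattaneoEtAl2025,AurzadaHelmer2026}. Here there is no stationarity, and several extrema must be moved independently. We replace translation invariance by a coupling of the moved processes that is Lipschitz in the displacement. Section~\ref{sec:completion} completes the proof.

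\subsection{Verification in specific families}\label{sec:examples}
For orthants, Eq.~\eqref{eq:haar} holds whenever $P$ has a density on $\Omega$ as in Assumption~\ref{ass:law} and
\begin{equation}\label{eq:score}
 P\{v\cdot\ell=0\}=0\qquad\text{for every }v\ne0.
\end{equation}
Indeed, differentiating $v\cdot f(C_t)$ successively in $t_1,\dots,t_s$ gives $(v\cdot\ell)p$. At each step the function is absolutely continuous on almost every line in the relevant direction, so its derivative vanishes almost everywhere on its zero set. Equation~\eqref{eq:score} holds for every real-analytic score with nonsingular information. Theorem~\ref{thm:main} therefore gives a limit law for the multivariate normal and Student families with unknown location and scatter.

For half-spaces, Eq.~\eqref{eq:fisher-half} holds for normal laws and for Student laws with more than two degrees of freedom. With location $m$ and scatter $\Sigma$, the probability of $\{\omega\cdot x\le b\}$ is a function of $(b-\omega\cdot m)/(\omega^\top\Sigma\omega)^{1/2}$ with positive derivative. Its derivative in a nonzero direction $(\dot m,\dot\Sigma)$ vanishes only on the zeros of the nonzero polynomial
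\[
 2(\omega\cdot\dot m)\,\omega^\top\Sigma\omega+(b-\omega\cdot m)\,\omega^\top\dot\Sigma\omega,
\]
so Eq.~\eqref{eq:haar} holds again.

The condition can fail in a regular model. Join a known continuous body on $(-\infty,x_0]$ to a Pareto tail of known mass and unknown exponent. Then $f$ vanishes at every $t\le x_0$, and some minimum-distance estimator of the exponent has no limit law.

\section{Inference after minimizing the distance}\label{sec:inference}
The law of $\wh u$ depends on $\theta_0$, so intervals must estimate it. Let $\wh\theta_n^*$ be the same estimator computed from $n$ independent draws from $P_{\wh\theta_n}$. For $v\ne0$, let $q_n^*(\beta)$ be the conditional $\beta$-quantile of $v\cdot(\wh\theta_n^*-\wh\theta_n)$ given the data.
\begin{corollary}\label{cor:bootstrap}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:law} and Eq.~\eqref{eq:haar} hold. The law of $\wh u$ is the convolution of $N(0,I^{-1})$ with another law, and so has a smooth positive density. The conditional law of $\sqrt n(\wh\theta_n^*-\wh\theta_n)$ converges weakly to it in probability. For every $\beta\in(0,1)$,
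\[
 \Prob\bigl\{v\cdot\wh\theta_n-q_n^*(1-\beta/2)\le v\cdot\theta_0\le v\cdot\wh\theta_n-q_n^*(\beta/2)\bigr\}\longrightarrow1-\beta.
\]
\end{corollary}
The convolution is the one in H\'ajek's theorem~\cite[Theorem~8.8]{vanDerVaart1998}. The limit does not depend on which approximate minimizer the algorithm returns.

\section{Scope and implications}
\subsection{Limitations}
Theorem~\ref{thm:main} concerns correctly specified models and gives no rate of convergence. Statement (c) refers to all sequences satisfying Eq.~\eqref{eq:mde}. When Eq.~\eqref{eq:haar} fails, a particular rule for choosing among near-minimizers may still have a limit. For $s\ge2$, we do not know whether the smoothness and integrability in Assumption~\ref{ass:law} can be removed. Theorem~\ref{thm:polyhedral} applies to discrete laws and to other VC classes, but we do not characterize uniqueness for them. Wasserstein distances are outside both theorems.

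\subsection{Reporting a minimum-distance fit}
For a Kolmogorov fit, check Eq.~\eqref{eq:score}, or Eq.~\eqref{eq:haar} directly. When the condition holds, use the interval in Corollary~\ref{cor:bootstrap}. When it fails, the estimate can depend on the minimization routine at the scale of its sampling error, and the rule for choosing among minimizers should be reported.

\bigskip
\begin{center}\large\textbf{Supplemental Material}\end{center}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

\section{Conventions and notation}\label{sec:setup}
The symbols $\Prob$ and $\E$ refer to the noise. The noise on a set $B$ is the collection of variables $W(\psi\one_B)$. Sets that differ by a $P$-null set are identified. We write $\lesssim$ for an inequality up to a constant factor.

We use three standard facts about an isonormal process.

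First, suppose that a subset of the Hilbert space lies in the ball of radius $b$ about zero and is covered by $(Ab/\varepsilon)^V$ balls of radius $\varepsilon$ for every $\varepsilon\le b$. Dudley's entropy bound gives a continuous version on this subset whose absolute supremum has $L^2$ norm at most a multiple of $b$. For a VC class, the functions $\psi\one_D$ have this covering property with $b=\|\psi\|_2$~\cite[Corollary~2.2.8 and Theorem~2.6.4]{VW1996}. Hence $\cD$ is compact and
\begin{equation}\label{eq:dudley}
 \E\sup_{D\in\cD}W(\psi\one_D)^2\le\kappa^2\|\psi\|_2^2,
 \qquad
 |W(D)-W(D')|\le\Xi\,\rho(D,D')^{1/3}\quad(D,D'\in\cD).
\end{equation}
Here $\kappa$ depends only on the class, and $\Xi$ is almost surely finite by the entropy bound on the modulus of continuity.

Second, by the Cameron--Martin theorem~\cite{Bogachev1998}, the shifted noise $\phi\mapsto W(\phi)+P(\psi\phi)$ has density $\exp\{W(\psi)-\|\psi\|_2^2/2\}$ with respect to the law of $W$.

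Third, a continuous Gaussian process on a compact metric space, with positive variance for the increment between any two distinct points, has almost surely one maximizer~\cite[Lemma~2.6]{KimPollard1990}.

From Sec.~\ref{sec:locations} on, Assumption~\ref{ass:law} is in force. When $s=1$, applying the distribution function to the observations preserves $\cD$ and Eq.~\eqref{eq:haar}, so we take $P$ uniform on $\Omega=(0,1)$. Thus $P$ always has a density, and $\mu$ has the null sets of Lebesgue or surface measure.

For half-spaces, $\cD$ consists of the $C_t$ with $t\in\cT$ and the two trivial sets. For orthants, a nontrivial member of $\cD$ is $C_t$ or its complement, with $t\in\Omega$ or with $t$ on a face. A face is a set $\Omega_J=\prod_{j\in J}\Omega_j$, for a nonempty proper subset $J$ of the coordinates, and there $C_t=\{x:x_J\le t\}$. Put $Z(t)=W(C_t)$.

The class $\cD$ is a continuous image of a compact parameter space, in which each nontrivial set has one preimage. Hence, for $t\in\cT$, the set $C_t$ is a local maximizer of $W$ on $\cD$ exactly when $t$ is a local maximizer of $Z$. The same holds for its complement and $-Z$.

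On every sufficiently small ball of $\cT$ or of a face,
\begin{equation}\label{eq:lower}
 \rho(C_t,C_{t'})\ge c|t-t'|
\end{equation}
for some $c>0$, because $p$ is locally bounded away from zero. For orthants, the symmetric difference contains a slab of width $|t_j-t_j'|$ over a fixed box, for each $j$. For half-spaces, the boundaries are graphs of affine functions over a fixed disc, and the volume between two such graphs is comparable to the distance between their coefficients.

\section{Peaks of white noise}\label{sec:peaks}
In this section $\cC$ is any VC class and $P$ is arbitrary. For $a\in L^2(P)$ with $a\ge1$, put $\rho_a(D,D')=P(a\one_{D\triangle D'})$. This metric has the same topology as $\rho$. Let $\cU\subset\cD$ be nonempty and compact. Call $D\in\cU$ an $a$-peak on $\cU$ if
\[
 W(D')-W(D)\le\rho_a(D,D')\qquad\text{for every }D'\in\cU.
\]
The triangle inequality gives an observation familiar from Ekeland's principle~\cite{Ekeland1974}:
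\begin{equation}\label{eq:ekeland}
 \text{for any $D'\in\cD$, every maximizer of }W-\rho_a(\cdot,D')\text{ on $\cU$ is an $a$-peak on $\cU$.}
\end{equation}

\subsection{The expected number of peaks}
The next lemma bounds the number of peaks. The expectation that appears in its proof is a Wills functional, and the bound on it is that of Vitale~\cite{Vitale1996}.
\begin{lemma}\label{lem:count}
If the members of $\cU$ coincide outside a set $E$, then the expected number of $a$-peaks on $\cU$ is at most $\exp(4\kappa\|a\one_E\|_2)$.
\end{lemma}
\begin{proof}
We count $2a$-peaks on finite subclasses and then pass to the limit. Let $\cU_n$ be finite subsets of $\cU$ that increase to a dense subset. For $D\in\cU$, put $\psi_D=2a\one_E(2\one_D-1)$. Its norm $b=2\|a\one_E\|_2$ does not depend on $D$, and
\[
 P(\psi_D\one_{D'})-P(\psi_D\one_D)=-2\rho_a(D,D'),\qquad D'\in\cU.
\]
Thus $D\in\cU_n$ is a $2a$-peak on $\cU_n$ exactly when it maximizes the noise shifted by $\psi_D$. By the Cameron--Martin theorem, this event has probability
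\[
 \E\bigl[\one\{D\text{ maximizes $W$ on }\cU_n\}\,e^{W(\psi_D)-b^2/2}\bigr].
\]
The maximizer is almost surely unique. Summing over $D$ therefore bounds the expected number of $2a$-peaks on $\cU_n$ by
\[
 \E\exp\Bigl\{\max_{D\in\cU_n}W(\psi_D)-b^2/2\Bigr\}
 \le\exp\Bigl\{\E\max_{D\in\cU_n}W(\psi_D)\Bigr\}
 \le\exp(4\kappa\|a\one_E\|_2).
\]
The first inequality is Gaussian concentration for a $b$-Lipschitz function~\cite[Theorem~5.5]{BLM2013}, and the second is Eq.~\eqref{eq:dudley}.

Let $D$ be an $a$-peak on $\cU$, and let $D_n$ maximize $W-2\rho_a(\cdot,D)$ on $\cU_n$. By Eq.~\eqref{eq:ekeland}, $D_n$ is a $2a$-peak on $\cU_n$. Continuity, density, and the peak property of $D$ give
\[
 W(D)-o(1)\le W(D_n)-2\rho_a(D_n,D)\le W(D)-\rho_a(D_n,D),
\]
so $D_n\to D$. Distinct $a$-peaks are thus approximated by eventually distinct $2a$-peaks on $\cU_n$. Fatou's lemma proves the bound.
\end{proof}

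\subsection{Every peak is a cusp}
Finiteness at every slope forces the noise to fall faster than linearly near each peak.
\begin{lemma}\label{lem:cusp}
Fix $\cU$ and $a$. Almost surely, every set $D$ that is a $Ka$-peak on $\cU$ for some integer $K$ satisfies
\begin{equation}\label{eq:cusp}
 \frac{W(D)-W(D')}{\rho_a(D,D')}\longrightarrow\infty
 \qquad\text{as $D'\to D$ in $\cU\setminus\{D\}$}.
\end{equation}
This applies to every local maximizer of $W$ on $\cU$. If $D$ is the only $a$-peak on $\cU$, then $W(D)-W(D')\ge\rho_a(D,D')$ for every $D'\in\cU$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}, almost surely there are finitely many $K'a$-peaks for every integer $K'$. Take $K'>K$, and let $D''$ maximize $W-K'\rho_a(\cdot,D')$ on $\cU$. It is a $K'a$-peak by Eq.~\eqref{eq:ekeland}. Since $D$ is a $Ka$-peak,
\[
 W(D')\le W(D'')-K'\rho_a(D'',D')\le W(D)+K\rho_a(D,D')-(K'-K)\rho_a(D'',D').
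\]
Hence $D''\to D$ as $D'\to D$, and finiteness gives $D''=D$ when $D'$ is close to $D$. The first inequality then reads $W(D)-W(D')\ge K'\rho_a(D,D')$. Since $K'$ is arbitrary, Eq.~\eqref{eq:cusp} follows.

A local maximizer is a $Ka$-peak for large $K$, because $W$ is bounded. For the last assertion, the maximizer of $W-\rho_a(\cdot,D')$ must be $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polyhedral}}
Take $\cU=\cD$ and $a=1+|\ell|$. For $|u|\le r$ and all $D,D'$,
\begin{equation}\label{eq:drift}
 \bigl|\{(G-u\cdot f)(D')-(G-u\cdot f)(D)\}-\{W(D')-W(D)\}\bigr|\le(|W(1)|+r)\,\rho_a(D,D').
\end{equation}
Every maximizer in Eq.~\eqref{eq:max} is therefore a $Ka$-peak for any integer $K\ge|W(1)|+r$. Lemma~\ref{lem:count} makes these peaks finite in number, and Lemma~\ref{lem:cusp} makes them strict local maximizers of $W$.\hfill$\square$

\section{Locations of local extrema}\label{sec:locations}
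Lemma~\ref{lem:cusp} applies to $W$ and to $-W$. With Eq.~\eqref{eq:lower}, it gives the following for either sign $\sigma$ and any fixed small closed ball $V$ of $\cT$ or of a face. Almost surely, every local maximizer $t$ of $\sigma Z$ on $V$ satisfies
\begin{equation}\label{eq:cusp-t}
 \sigma\{Z(t)-Z(t')\}/|t-t'|\longrightarrow\infty\qquad\text{as $t'\to t$ in $V$}.
\end{equation}
In particular, local maximizers are strict. They are enumerated by the maximizers over a countable family of balls or boxes, which makes the events below measurable.

Call $(t_1,\dots,t_k)\in\cT^k$ separated if no two of its points share a coordinate, in the case of orthants, or if no two are equal or antipodal, in the case of half-spaces. Separated tuples form an open set of full measure. All results of this section also hold for $k=1$ with a face in place of $\cT$, with the same proofs. Put $\nu=k\dim\cT$.

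\subsection{A Lipschitz coupling of moved processes}
The next lemma moves the $k$ neighborhoods of a separated tuple independently. Moving the argument of $Z$ by $h$ changes its values by order $|h|^{1/2}$, and the coupling reduces this change to order $|h|$.
\begin{lemma}\label{lem:coupling}
Let $t^\circ$ be separated. There are closed balls $U_i\subset\cT$ centered at $t_i^\circ$, a cube $H\subset\R^\nu$ centered at zero, and isometries $g_{i,h}:U_i\to\cT$, smooth in $h\in H$ and equal to the identity at $h=0$, such that $g_h(t)=(g_{i,h}(t_i))_{i\le k}$ satisfies
\begin{equation}\label{eq:move}
 |g_h(t)-g_{h'}(t)|\ge|h-h'|/2,\qquad t\in U=U_1\times\dots\times U_k.
\end{equation}
On some probability space there are continuous processes $Z_i^h$ on $U_i$ such that, for each $h$, $(Z_i^h)_{i\le k}$ has the law of $(Z\circ g_{i,h})_{i\le k}$, and
\begin{equation}\label{eq:coupling}
 \E\|Z^h-Z^{h'}\|_\infty^2\lesssim|h-h'|^2,
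\end{equation}
where the norm is the supremum over $i$ and $U_i$.
\end{lemma}
\begin{proof}
Write $h=(h_1,\dots,h_k)$. In both cases $\cW$ denotes an isonormal process for Lebesgue measure.

\emph{Orthants.} Put $g_{i,h}(t)=t+h_i$, and choose the $U_i$ with disjoint projections on each axis. Let $\zeta_{ij}$ be smooth with compact support in $\Omega_j$, equal to one on the $j$th projection of $U_i$, with supports disjoint in $i$. For small $h$, the maps $\varphi_j(y)=y+\sum_ih_{ij}\zeta_{ij}(y)$ are increasing diffeomorphisms of $\Omega_j$. Their product $\varphi$ maps $C_t$ onto $C_{t+h_i}$ for $t\in U_i$. Put
\[
 q_h=(\sqrt p\circ\varphi)\prod_j(\varphi_j')^{1/2},\qquad Z_i^h(t)=\cW(q_h\one_{C_t}).
\]
A change of variables shows that these processes have the required covariance. Also
\[
 \frac{\partial q_h}{\partial h_{ij}}
 =\Bigl\{\zeta_{ij}(x_j)\,(\partial_j\sqrt p)\circ\varphi+\frac{\zeta_{ij}'(x_j)}{2\varphi_j'(x_j)}\sqrt p\circ\varphi\Bigr\}\prod_l(\varphi_l')^{1/2}.
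\]
The same change of variables and Eq.~\eqref{eq:fisher-orthant} bound this derivative in $L^2$, uniformly in $h$. Hence $\|q_h-q_{h'}\|_2\lesssim|h-h'|$, and Eq.~\eqref{eq:dudley} for Lebesgue measure gives Eq.~\eqref{eq:coupling}.

\emph{Half-spaces.} The boundaries of different half-spaces intersect, so we separate them by the direction of their normals in Fourier space. First lift the density. Take a smooth $\gamma$ with compact support in $(1,2)$ and $\int\gamma^2=1$. For $y=(y',y_0)\in\R^{s+1}$, put
\[
 q(y)=\gamma(y_0)y_0^{-s/2}\sqrt{p(y'/y_0)},\qquad\Lambda_t=\{y:t\cdot y\le0\},
\]
with $q=0$ for $y_0\notin(1,2)$. The functions $q\one_{\Lambda_t}$ have the same inner products as the $\one_{C_t}$ in $L^2(P)$. Equation~\eqref{eq:fisher-half} gives
\begin{equation}\label{eq:lift}
 (1+|y|)(|q|+|\nabla q|)\in L^2(\R^{s+1}).
\end{equation}

Choose open caps $B_i$ centered at $t_i^\circ$ such that the closures of the $2k$ sets $\pm B_i$ are disjoint, and let $U_i\subset B_i$. Identify $h_i$ with a vector orthogonal to $t_i^\circ$. Put $A_i=h_i(t_i^\circ)^\top-t_i^\circ h_i^\top$ and $g_{i,h}=e^{A_i}$. The derivative of $h_i\mapsto g_{i,h}(t_i^\circ)$ at zero is the inclusion, so Eq.~\eqref{eq:move} holds for small $U_i$ and $H$.

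Let $\zeta_i$ be smooth even functions on the sphere with disjoint supports, equal to one near the closure of $\pm B_i$. Let $\Phi_h$ be the time-one flow of the vector field $\sum_i\zeta_i(\xi)A_i\xi$, extended to $\R^{s+1}$ homogeneously of degree one. It is odd, and for small $h$ it equals $g_{i,h}$ on the cone over $\pm B_i$. With a hat for the Fourier transform, the formula
\[
 \wh{\mathsf V_hw}=(\wh w\circ\Phi_h)\,|\det D\Phi_h|^{1/2}
\]
defines a unitary map that preserves real functions. Therefore the processes
\[
 Z_i^h(t)=\cW(\psi_{i,t}^h),\qquad\psi_{i,t}^h=\mathsf V_h\bigl(q\one_{\Lambda_{g_{i,h}(t)}}\bigr),
\]
have the required law.

Fix $i$, and write $q^h=q\circ g_{i,h}$, $w=q^h\one_{\Lambda_t}$, and $\Psi=g_{i,h}^{-1}\circ\Phi_h$. Rotations commute with the Fourier transform, so $\psi_{i,t}^h$ has transform $(\wh w\circ\Psi)|\det D\Psi|^{1/2}$. Let $\partial$ be the derivative in one coordinate of $h$, and put $Y=(\partial\Psi)\circ\Psi^{-1}$. This field is homogeneous of degree one and smooth away from the origin. It vanishes on the cone over $\pm B_i$, where $\Psi$ is the identity. Equation~\eqref{eq:lift} places $\wh w$ in the Sobolev space $H^1$. Hence $\partial\psi_{i,t}^h$ is the image, under a unitary map that does not depend on $t$, of
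\begin{equation}\label{eq:derivative}
 \wh{\one_{\Lambda_t}\partial q^h}+\tfrac12(\operatorname{div}Y)\,\wh w+Y\cdot\nabla\wh w.
\end{equation}

Let $\Pi_t$ be the orthogonal projection onto $t^\perp$. Derivatives in directions orthogonal to $t$ commute with multiplication by $\one_{\Lambda_t}$. Applying this to $y_\alpha q^h\in H^1$, and using $\partial_\alpha\wh w=-\mathrm i\,\wh{y_\alpha w}$, gives
\[
 Y\cdot\nabla\wh w=-\sum_{\alpha,\beta}\frac{Y_\alpha(\xi)(\Pi_t\xi)_\beta}{|\Pi_t\xi|^2}\;
 \bigl\{\one_{\Lambda_t}\partial_\beta(y_\alpha q^h)\bigr\}^{\wedge}(\xi).
\]
For $t\in U_i$, we have $|\Pi_t\xi|\gtrsim|\xi|$ wherever $Y\ne0$. The multipliers in this sum are therefore bounded and Lipschitz in $t$, uniformly in $\xi$ and $h$.

Each term of Eq.~\eqref{eq:derivative} is thus a multiplier of this kind applied to the transform of $\one_{\Lambda_t}\phi$, where $\phi$ does not depend on $t$ and is bounded in $L^2$ by Eq.~\eqref{eq:lift}. The $\Lambda_t$ form a VC class. Consequently $\{\partial\psi_{i,t}^h:t\in U_i\}$ is bounded and has polynomial covering numbers, uniformly in $h$. Dudley's bound gives $\E\sup_t\cW(\partial\psi_{i,t}^h)^2\lesssim1$. Integrating along the segment from $h$ to $h'$ and applying Minkowski's inequality proves Eq.~\eqref{eq:coupling}.
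\end{proof}

By Eq.~\eqref{eq:coupling}, we may take $Z^h$ jointly measurable in $h$ and the sample point. The next lemma converts that bound into a pathwise statement.
\begin{lemma}\label{lem:sobolev}
For every cube $H'\subset H$ there is a jointly measurable random function $\Gamma:H'\to[0,\infty]$ such that, almost surely,
\[
 \|Z^h-Z^{h'}\|_\infty\le\{\Gamma(h)+\Gamma(h')\}|h-h'|\qquad\text{for all distinct }h,h'\in H'.
\]
Moreover $\E\int_{H'}\Gamma^2\lesssim|H'|$, with a constant independent of $H'$.
\end{lemma}
\begin{proof}
Let $e$ range over the coordinate vectors. By Eq.~\eqref{eq:coupling}, the functions $\varepsilon^{-1}\sum_e\|Z^{h+\varepsilon e}-Z^h\|_\infty\one\{h+\varepsilon e\in H'\}$ are bounded in $L^2(dh\times\Prob)$ on $H'$ by a multiple of $|H'|^{1/2}$. Let $F$ be a weak limit along a sequence $\varepsilon\to0$. For each $i$ and $t$, the difference quotients of $h\mapsto Z_i^h(t)$ converge weakly along a subsequence. This function therefore has almost surely a weak gradient bounded by $F$.

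A Sobolev function $w$ on a cube satisfies
\[
 |w(h)-w(h')|\le c_\nu|h-h'|\{\mathcal M|\nabla w|(h)+\mathcal M|\nabla w|(h')\}
\]
for $h,h'$ outside a null set~\cite{Hajlasz1996}, where $\mathcal M$ is the Hardy--Littlewood maximal operator and the gradient is extended by zero. Apply this to a countable dense set of $t$. Put $\Gamma=c_\nu\mathcal MF$, and set $\Gamma=\infty$ on the union of the exceptional sets. Boundedness of $\mathcal M$ on $L^2$ gives the last assertion.
\end{proof}

\subsection{The null sets of the joint locations}
The next proposition identifies the sets that the local extrema avoid.
\begin{proposition}\label{prop:locations}
Fix signs $\sigma_1,\dots,\sigma_k$ and a Borel set $N$ of separated tuples. Let $\pi(N)$ be the probability that there is $t\in N$ such that $t_i$ is a local maximizer of $\sigma_iZ$ for every $i$. Then $\pi(N)=0$ if and only if $N$ has measure zero.
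\end{proposition}
\begin{proof}
Both directions rest on one deterministic estimate. Fix an integer $L$ and put $K=8kL$. Suppose that $\Gamma\le L$ on a set $H^*$, and that to each $h\in H^*$ there corresponds $t(h)\in U$ such that
\begin{equation}\label{eq:witness}
 \sigma_i\{Z_i^h(t_i(h))-Z_i^h(t_i(h'))\}\ge K|t_i(h)-t_i(h')|\qquad(h,h'\in H^*,\ i\le k).
\end{equation}
Add this inequality to the one with $h$ and $h'$ exchanged. Lemma~\ref{lem:sobolev} gives $2K|t_i(h)-t_i(h')|\le4L|h-h'|$, so $|t(h)-t(h')|\le|h-h'|/4$. Equation~\eqref{eq:move} then yields
\[
 |g_h(t(h))-g_{h'}(t(h'))|\ge|h-h'|/4.
\]
Thus $H^*$ is a $4$-Lipschitz image of the set of these points. In terms of $\nu$-dimensional outer measure,
\begin{equation}\label{eq:volume}
 |H^*|\lesssim\bigl|\{g_h(t(h)):h\in H^*\}\bigr|.
\end{equation}

\emph{Null sets are avoided.} Let $N$ be null. By countable covering and by shrinking $H$, we may assume that $N\subset g_h(\operatorname{int}U)$ for every $h\in H$. Call $h$ successful if there is $t\in\operatorname{int}U$ with $g_h(t)\in N$ such that each $t_i$ is a local maximizer of $\sigma_iZ_i^h$ with the property in Eq.~\eqref{eq:cusp-t}. Each fixed $h$ is successful with probability $\pi(N)$.

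For integers $L$ and $m$, cover $U$ by finitely many sets $Q$ of diameter at most $1/m$. Let $H^*$ consist of those $h$ with $\Gamma(h)\le L$ that have a witness $t(h)\in Q$ for which $\sigma_iZ_i^h$ falls with slope at least $K$ within distance $1/m$ of $t_i(h)$, for every $i$. Equation~\eqref{eq:witness} holds on $H^*$, so $H^*$ is null by Eq.~\eqref{eq:volume}. These countably many sets contain every successful $h$ with $\Gamma(h)<\infty$. Almost surely, the successful $h$ therefore form a null set. Fubini's theorem gives $\pi(N)=0$.

\emph{Other sets are met.} Let $t^\circ$ be a density point of $N$, and suppose that $\pi(N)=0$. For small $\delta$, let $t_i(h)$ maximize $\sigma_iZ_i^h$ on the closed ball $V_i(\delta)$ of radius $\delta$ about $t_i^\circ$.

We first choose $\delta$ so that these maximizers are interior. For fixed $h$ and $\delta$, the maximizer is almost surely unique and satisfies Eq.~\eqref{eq:cusp-t}. If it lies on the boundary, then the monotone function $\delta\mapsto\max_{V_i(\delta)}\sigma_iZ_i^h$ has infinite left derivative at $\delta$. On each path this happens only for a null set of $\delta$. By Fubini's theorem, for almost every $\delta$ the maximizers are interior almost surely for almost every $h$. Take such a $\delta$. Since $\pi(N)=0$, we have $g_h(t(h))\notin N$ almost surely for almost every $h$.

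Apply Lemma~\ref{lem:sobolev} on $H_\delta=[-\delta,\delta]^\nu$. Choose $L$, independent of $\delta$, such that $\E|\{\Gamma>L\}|\le|H_\delta|/4$. For $h\in H_\delta$, the sets $C_{g_{i,h}(t)}$ with $t\in V_i(\delta)$ coincide outside a set $E_\delta$ that decreases to the boundary of $C_{t_i^\circ}$, so $P(E_\delta)\to0$. Take the constant weight $a=\max(1,K/c)$, with $c$ from Eq.~\eqref{eq:lower}. There is always at least one peak, so Lemma~\ref{lem:count} bounds the probability of a second one by $\exp\{4\kappa aP(E_\delta)^{1/2}\}-1$. By the last assertion of Lemma~\ref{lem:cusp}, with probability tending to one uniformly in $h\in H_\delta$,
\[
 \sigma_i\{Z_i^h(t_i(h))-Z_i^h(t')\}\ge K|t_i(h)-t'|\qquad(t'\in V_i(\delta),\ i\le k).
\]
Let $H^*$ be the set of $h\in H_\delta$ where this holds, $\Gamma(h)\le L$, and $g_h(t(h))\notin N$. For small $\delta$, $\E|H^*|\ge|H_\delta|/2$. On the other hand, the points $g_h(t(h))$ with $h\in H^*$ lie outside $N$ and within $O(\delta)$ of $t^\circ$. Equation~\eqref{eq:volume} and the choice of $t^\circ$ give the deterministic bound $|H^*|=o(\delta^\nu)$, a contradiction.
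\end{proof}

\section{Exclusion of degenerate orthants}\label{sec:degenerate}
Proposition~\ref{prop:locations} does not cover orthants whose corners share a coordinate or lie on a face. Both can create linear dependence. For example, a correlation parameter has zero derivative on the one-dimensional faces. This section concerns orthants with $s\ge2$.

\subsection{Exclusion of shared coordinates}
The next lemma uses a part of the noise that affects only one of two extrema.
\begin{lemma}\label{lem:shared}
Almost surely, no two distinct local extremizers of $Z$ in $\Omega$ share a coordinate.
\end{lemma}
\begin{proof}
Two distinct points that share coordinate $j$ differ in some coordinate $l$. It therefore suffices to fix signs $\sigma,\sigma'$ and compact boxes $V,V'\subset\Omega$, with the $l$th side of $V$ strictly below that of $V'$, and to prove the following. If $\tau$ and $\tau'$ maximize $\sigma Z$ on $V$ and $\sigma'Z$ on $V'$, and $A$ is the $j$th side of $V'$, then $\Prob\{\tau_j=\tau_j'\in\operatorname{int}A\}=0$.

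Let $Q\subset\Omega$ be a compact box with nonempty interior whose $j$th side is $A$. Place it below $V'$ in every other coordinate and above $V$ in coordinate $l$. Then $C_t\cap Q$ is empty for $t\in V$, and it depends only on $t_j$ for $t\in V'$. On $V'$ we can write
\[
 \sigma'Z(t)=R(t)+B(t_j),\qquad R(t)=\sigma'W(C_t\setminus Q).
\]
Here $B$ is independent of the noise off $Q$ and is a Brownian motion run with a clock whose speed is bounded away from zero.

Condition on the noise off $Q$. This fixes $R$ and $y=\tau_j$, which we take in $\operatorname{int}A$. Put $m(x)=\max\{R(t):t\in V',\ t_j=x\}$. If $\tau_j'=y$, then
\[
 B(y+2^{-n})-B(y)\le m(y)-m(y+2^{-n})\qquad\text{for all large }n.
\]
Suppose that $2^{n/2}\{m(y)-m(y+2^{-n})\}$ is bounded above along a subsequence. Along it, the displayed inequality fails with probability bounded away from zero. By Blumenthal's zero--one law it then fails infinitely often almost surely.

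It remains to exclude divergence of this sequence to $+\infty$. If $t$ attains $m(y)$, then $m(y)-m(y+2^{-n})\le R(t)-R(t+2^{-n}e_j)$ for large $n$. With $n_0$ fixed and large, divergence would give $N^{-1}\sup_{t\in V'}S_N(t)\to\infty$, where
\[
 S_N(t)=\sum_{n=n_0}^N2^{n/2}\{R(t)-R(t+2^{-n}e_j)\}.
\]
By Eq.~\eqref{eq:fisher-orthant} and the Cauchy--Schwarz inequality, $\partial_jp$ is integrable over every slab with compact $j$th side. The marginal densities of $P$ are therefore locally bounded. It follows that
\[
 \E S_N(t)^2\lesssim\sum_{n,n'\le N}2^{(n+n')/2-\max(n,n')}\lesssim N,
 \qquad\E\{S_N(t)-S_N(t')\}^2\lesssim2^N|t-t'|.
\]
The entropy at radius $\varepsilon$ is thus $O\{N+\log_+(1/\varepsilon)\}$, and the diameter is $O(\sqrt N)$. Dudley's bound gives $\E\sup_t|S_N(t)|\lesssim N$. By Fatou's lemma, $\liminf_NN^{-1}\sup_t|S_N(t)|$ is almost surely finite, which excludes divergence.
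\end{proof}

\subsection{Exclusion of the faces}
The next lemma needs no condition on the dependence between coordinates in the tails. Its first step is a form of Borel's growth lemma for monotone functions.
\begin{lemma}\label{lem:faces}
Almost surely, no orthant with its corner on a face, and no complement of such an orthant, is a local maximizer of $W$ on $\cD$.
\end{lemma}
\begin{proof}
Replacing $W$ by $-W$ handles complements. Fix a small compact box $V\subset\Omega_J$ and $j\notin J$, and let $\tau$ maximize $Z$ on $V$. Let $T_n=\{x:x_j>b_n\}$, where $b_n$ increases to the upper end of $\Omega_j$. Put
\[
 w_n(t)=W(C_t\cap T_n),\qquad v_n(t)=P(C_t\cap T_n).
\]
The sets $C_\tau\setminus T_n$ belong to $\cD$ and converge to $C_\tau$. It therefore suffices to show that
\[
 E=\{\tau\in\operatorname{int}V,\ w_n(\tau)\ge0\text{ for all large }n\}
\]
has probability zero. We show that $w_n(\tau)$ is nearly independent of $E$ and is negative with probability bounded away from zero. Distances in this proof use the maximum norm, and $\mathbf e=(1,\dots,1)$.

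\emph{Regularity of $v_n$.} The function $v_n$ is positive, nondecreasing in each coordinate, and at most $P(T_n)\to0$. Fix $0<\eta\le1$, and put $\lambda_k=(1+\eta)^{-k}$ and $r_k=4\lambda_k^{1/4}$. Let $N_n$ be the union, over all $k$ with $\lambda_k\le P(T_n)$, of
\[
 \{t\in V:v_n(t-r_k\mathbf e)<\lambda_k\le v_n(t+r_k\mathbf e)\}.
\]
By monotonicity, each line parallel to $\mathbf e$ meets this set in an interval of length $O(r_k)$. Hence $|N_n|\lesssim P(T_n)^{1/4}\to0$.

Let $Q_n(t')$ be the cube of radius $2v_n(t')^{1/4}$ about $t'$. Call it flat if $\max v_n\le(1+\eta)\min v_n$ on it. We claim that, for large $n$, $t\in V\setminus N_n$, and $t'\in V$,
\begin{equation}\label{eq:flat}
 |t-t'|\le\max\{v_n(t),v_n(t')\}^{1/4}\quad\Longrightarrow\quad Q_n(t')\text{ is flat and contains }t.
\end{equation}
Choose $k$ with $\lambda_k\le\max\{v_n(t),v_n(t')\}<\lambda_{k-1}$. Then $|t-t'|\le r_k$, so $v_n(t+r_k\mathbf e)\ge\lambda_k$. Since $t\notin N_n$, also $v_n(t-r_k\mathbf e)\ge\lambda_k$. Likewise, $v_n(t)<\lambda_{k-1}$ gives $v_n(t+r_{k-1}\mathbf e)<\lambda_{k-1}$, which is automatic if $\lambda_{k-1}>P(T_n)$. Thus $\lambda_k\le v_n<\lambda_{k-1}$ on the cube of radius $r_k$ about $t$. In particular, $|t-t'|\le(2\lambda_k)^{1/4}\le2v_n(t')^{1/4}$. Since $3\cdot2^{1/4}<4$, the cube $Q_n(t')$ lies in the cube of radius $r_k$ about $t$. This proves Eq.~\eqref{eq:flat}.

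\emph{Removal of the tail noise.} Let $\mathcal F_n$ be generated by the noise off $T_n$, and let $\tau_n$ maximize $Z-w_n$ on $V$. This point is $\mathcal F_n$-measurable. Uniqueness of $\tau$ and Eq.~\eqref{eq:cusp-t} give a random $c>0$ such that $Z(\tau)-Z(t)\ge c|\tau-t|$ on $V$. By Eq.~\eqref{eq:dudley},
\[
 c|\tau-\tau_n|\le Z(\tau)-Z(\tau_n)\le w_n(\tau)-w_n(\tau_n)\le2\Xi\max\{v_n(\tau),v_n(\tau_n)\}^{1/3}.
\]
The hypothesis of Eq.~\eqref{eq:flat} therefore holds for $(t,t')=(\tau,\tau_n)$ and all large $n$. Proposition~\ref{prop:locations} for the face shows that the law of $\tau$ is absolutely continuous on $\operatorname{int}V$, so $\Prob\{\tau\in N_n\cap\operatorname{int}V\}\to0$. Define
\[
 F_n=\{Q_n(\tau_n)\text{ is flat}\},\qquad F_n'=\{w_n<0\text{ throughout }Q_n(\tau_n)\}.
\]
Equation~\eqref{eq:flat} gives $\Prob(E\setminus F_n)\to0$ and $\Prob(E\cap F_n')\to0$.

\emph{The sign of the tail noise.} The process $w_n$ is independent of $\mathcal F_n$. On a flat cube with lowest corner $t^-$, the variable $w_n(t^-)$ is normal with variance $v=v_n(t^-)$. The increments $w_n(t)-w_n(t^-)$ involve only the noise on a set of probability at most $\eta v$. Equation~\eqref{eq:dudley} and Markov's inequality give, on $F_n$,
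\[
 \Prob(F_n'\mid\mathcal F_n)\ge\Prob\{N(0,1)<-1/2\}-2\kappa\sqrt\eta\ge1/4
\]
for a sufficiently small fixed $\eta$. The $\mathcal F_n$ generate the whole noise, so there are $E_n\in\mathcal F_n$ with $\Prob(E\triangle E_n)\to0$. Consequently
\[
 \Prob(E)/4\le\Prob(E_n\cap F_n)/4+o(1)\le\Prob(E_n\cap F_n')+o(1)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
Orthants and half-spaces determine finite signed measures. Nonsingularity of $I$ therefore gives $\|u\cdot f\|\gtrsim|u|$, and $M$ attains its minimum.

\subsection{Sufficiency of the condition}
We prove that (a) implies (b) and the linear growth of $M$. Let $\wh u$ be a minimizer, and call $D\in\cD$ active if it attains the maximum in Eq.~\eqref{eq:max} at $\wh u$. By Theorem~\ref{thm:polyhedral}, there are finitely many active sets, each is a local maximizer of $W$, and they determine $M$ near $\wh u$. Minimality places zero in the convex hull of the vectors $f(D)$ with $D$ active.

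The law of $G$ is not supported on a finite-dimensional space, so $M(\wh u)>0$ almost surely. No trivial set is active, and no set is active together with its complement. With Lemmas~\ref{lem:shared} and~\ref{lem:faces} in the case of orthants, the active sets thus correspond to a separated tuple of local extremizers $t_i\in\cT$, with $f(D)=\pm f(C_{t_i})$.

For $k\le d$, Eq.~\eqref{eq:haar}, Fubini's theorem, and induction on $k$ show that the tuples with linearly dependent $f(C_{t_1}),\dots,f(C_{t_k})$ form a null set. By Proposition~\ref{prop:locations}, almost surely any $d$ or fewer of the active vectors are linearly independent.

If zero were not interior to their convex hull, then it would be a convex combination of active vectors lying in one hyperplane through the origin. Carath\'eodory's theorem in that hyperplane would express it through at most $d$ of them, contradicting independence. Hence zero is interior, and for some $c>0$ and all $u$,
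\[
 M(u)\ge M(\wh u)+\max_{D\text{ active}}(\wh u-u)\cdot f(D)\ge M(\wh u)+c|u-\wh u|.
\]

\subsection{Necessity of the condition}
Suppose that (a) fails. We find local maxima whose derivatives lie in a proper subspace, and then shift the noise so that only they are active.

Among the subspaces $L\ne\R^d$ for which $N_L=\{t\in\cT:f(C_t)\in L\}$ has positive measure, choose one of least dimension $r$. For almost every $(t_0,\dots,t_r)\in N_L^{r+1}$, any $r$ of the vectors $f(C_{t_i})$ are linearly independent. They then satisfy a linear relation with no zero coefficient. With $\sigma_i$ the signs of these coefficients, zero is interior, relative to $L$, to the convex hull of the $\sigma_if(C_{t_i})$. One choice of signs works for a set of separated tuples of positive measure.

By Proposition~\ref{prop:locations}, the following event has positive probability. There are local maximizers $D_0,\dots,D_r$ of $W$ on $\cD$, corresponding to a separated tuple, such that the vectors $y_i=f(D_i)$ lie in $L$ and
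\begin{equation}\label{eq:simplex}
 \max_i(-u\cdot y_i)\ge c|u_L|,\qquad u\in\R^d,
\end{equation}
for some $c>0$. Here $u_L$ is the projection of $u$ on $L$. Fix a path in this event, and put $a=1+|\ell|$. By Eqs.~\eqref{eq:cusp} and~\eqref{eq:drift}, the $D_i$ have arbitrarily small disjoint neighborhoods $\cV_i$ such that
\begin{equation}\label{eq:deficit}
 (G-u\cdot f)(D_i)-(G-u\cdot f)(D)\ge\rho_a(D,D_i),\qquad D\in\cV_i,\ |u|\le1.
\end{equation}
The ratio of the two sides tends to infinity as $D\to D_i$, uniformly in these $u$.

For small $\cV_i$ and every $\varepsilon>0$, there are bounded functions $\psi_i$ with mean zero such that $S_i(D)=P(\psi_i\one_D)$ satisfies
\begin{equation}\label{eq:spike}
 S_i\le1=S_i(D_i),\qquad S_i\le\varepsilon\text{ outside }\cV_i,\qquad S_i=0\text{ on }\cV_j\quad(j\ne i).
\end{equation}
For orthants, take a smooth $0\le\chi\le1$ that equals one at the corner associated with $D_i$ and is supported close to it. Put $\psi_i=\sigma_i\partial_1\cdots\partial_s\chi/p$. Then $S_i=\sigma_i\chi(t)$ at $C_t$, $S_i=-\sigma_i\chi(t)$ at its complement, and $S_i=0$ on the faces.

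For half-spaces, let $Q$ be a closed $(s-1)$-dimensional disc in the boundary of $D_i$ that misses the other boundaries, and let $e$ be the unit normal pointing into $D_i$. Put
\[
 \psi_i=\frac{\one_{Q+(0,\delta)e}-\one_{Q-(0,\delta)e}}{\delta|Q|\,p}.
\]
Then $S_i(D)$ is an average over $y\in Q$ of terms in $[-1,1]$. Each term vanishes unless the boundary of $D$ meets the segment $y+[-\delta,\delta]e$. This gives the first and third parts of Eq.~\eqref{eq:spike} for small $\delta$. For the second, let $\delta\to0$ and let $D$ converge to a limit other than $D_i$. If the limit is the complement of $D_i$, then all terms are eventually nonpositive. Otherwise the term at almost every $y$ is eventually zero. Compactness of $\cD$ gives the second part for small $\delta$.

Put $A=\max_{\cD}(|G|+|f|)$, $z=2A+2$, and $\psi=\sum_i\{z-G(D_i)\}\psi_i$. For small $\varepsilon$ and all $|u|\le1$, the shifted function $G(D)+P(\psi\one_D)-u\cdot f(D)$ has three properties. It equals $z-u\cdot y_i\ge A+2$ at $D_i$. It is at most $A+1$ outside $\bigcup_i\cV_i$. On $\cV_i$, its deficit from the value at $D_i$ is at least the left side of Eq.~\eqref{eq:deficit}.

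The function $\psi$ depends on the path, so we replace it by a member of a countable family. Let $\mathcal H$ consist of the centered versions of simple functions with rational values on rational boxes. There is $b<\infty$ such that, for every $\eta>0$, some $\psi'\in\mathcal H$ has $|\psi'-\psi|\le b$ and $P|\psi'-\psi|\le\eta$. Replacing $\psi$ by $\psi'$ changes the deficit at $D\in\cV_i$ by at most $\min\{b\rho(D,D_i),\eta\}$. Near $D_i$ the deficit exceeds $b\rho(D,D_i)$, and elsewhere in $\cV_i$ it is bounded away from zero. For small $\eta$, the criterion shifted by $\psi'$ is therefore
\[
 M'(u)=\max_i(z_i-u\cdot y_i)\quad\text{for }|u|\le1,\qquad|z_i-z|\le\eta.
\]
The right side depends only on $u_L$. By Eq.~\eqref{eq:simplex}, its minimizers satisfy $|u_L|\le2\eta/c<1/2$ for small $\eta$. Since $L\ne\R^d$, the convex function $M'$ has a segment of local, and hence global, minimizers.

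Because $\mathcal H$ is countable, one fixed $\psi'$ gives a shifted criterion with several minimizers with positive probability. Since $P\psi'=0$, this is the criterion $M$ formed from the noise shifted by $\psi'$. The Cameron--Martin theorem transfers the positive probability to $M$, so (b) fails.

\subsection{Convergence of the estimators}
The implication from (b) to (c) is the classical argument~\cite{Bolthausen1977,Pollard1980}. Differentiability in quadratic mean gives
\[
 \|P_\theta-P-(\theta-\theta_0)\cdot f\|=o(|\theta-\theta_0|).
\]
With Assumption~\ref{ass:model}, this yields $\|P_\theta-P\|\gtrsim\min(|\theta-\theta_0|,1)$. Since $\cC$ is a Donsker class, any sequence with $\|P_n-P_{\wh\theta_n}\|=O_P(n^{-1/2})$ has $\sqrt n(\wh\theta_n-\theta_0)$ tight. Also
\begin{equation}\label{eq:local}
 \sqrt n\,\|P_n-P_{\theta_0+u/\sqrt n}\|\Rightarrow M(u)
\end{equation}
in the topology of uniform convergence on compact sets. Under (b), the argmin theorem~\cite[Theorem~3.2.2]{VW1996} gives $\sqrt n(\wh\theta_n-\theta_0)\Rightarrow\wh u$.

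Suppose that (b) fails. For some $j$, the smallest and largest $j$th coordinates $u^-$ and $u^+$ of minimizers of $M$ differ with positive probability. Since $u^-\le u^+$, their laws differ.

Fix a countable dense subset of $\Theta$ and $\varepsilon>0$. Consider its points whose distance from $P_n$ is within $\varepsilon/\sqrt n$ of the infimum over that subset. Let $\theta_{n,\varepsilon}^\pm$ be the first of them that brings $\pm\theta_j$ within $1/n$ of its supremum over these points. This supremum is finite with probability tending to one, and otherwise we take the first point. By the local expansion, the infima over the subset and over $\Theta$ differ by $o_P(n^{-1/2})$.

Convexity makes the set $\{M\le\min M+\varepsilon\}$ continuous in $\varepsilon>0$. By tightness and Eq.~\eqref{eq:local}, the $j$th coordinate of $\sqrt n(\theta_{n,\varepsilon}^\pm-\theta_0)$ therefore converges in distribution to the largest or smallest $j$th coordinate on this set. These tend to $u^\pm$ as $\varepsilon\downarrow0$. If $\varepsilon_n\downarrow0$ slowly enough, then $\theta_{n,\varepsilon_n}^\pm$ are minimum-distance estimators whose rescaled $j$th coordinates converge in distribution to $u^\pm$. Using one at even $n$ and the other at odd $n$ gives a minimum-distance estimator without a limit law. Thus (c) fails, and Theorem~\ref{thm:main} is proved.\hfill$\square$

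\subsection{Proof of Corollary~\ref{cor:bootstrap}}
Put $\xi=I^{-1}W(\ell)$, which has law $N(0,I^{-1})$. The covariance of $G(C)$ with $W(\ell)$ is $f(C)$, so $G-\xi\cdot f$ is independent of $\xi$. The minimizer formed from $G-\xi\cdot f$ is $\wh u-\xi$, which proves the convolution statement.

Let $\theta_n=\theta_0+u_n/\sqrt n$ with $u_n\to u$. The laws of the sample under $\theta_n$ are contiguous to those under $\theta_0$, so Eq.~\eqref{eq:mde} and tightness remain valid. Under $\theta_n$, $\sqrt n(P_n-P)\Rightarrow G+u\cdot f$~\cite[Theorem~3.10.12]{VW1996}. The argmin theorem gives $\sqrt n(\wh\theta_n-\theta_n)\Rightarrow\wh u$.

The law of $\sqrt n(\wh\theta_n-\theta)$ under $\theta$ therefore converges to that of $\wh u$, uniformly over $|\theta-\theta_0|\le K/\sqrt n$ for each $K$. Tightness of $\sqrt n(\wh\theta_n-\theta_0)$ gives the convergence of the bootstrap law. The distribution function of $v\cdot\wh u$ is continuous, and the coverage statement follows from~\cite[Lemma~23.3]{vanDerVaart1998}.\hfill$\square$

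\end{document}
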